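\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rkk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\blin}{\beta_{\mathrm{lin}}}
\newcommand{\btip}{\beta_{\mathrm{tip}}}

\begin{document}
\title[Integral means of drifted whole-plane SLE]{Exact Order of the Complex Generalized Integral Means of Drifted Whole-Plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expected integral means of $|f'(z)^p(z/f(z))^q|$, where $f$ is the whole-plane SLE$_\kappa$ map with drift $a$. For all $\kappa>0$, $a\in\R$ and $(p,q)\in\CC^2$, we obtain:
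\begin{itemize}
\item[(1)] The complex generalized integral means spectrum, in closed form. This proves the quantum gravity prediction of Duplantier, Han, Nguyen and Zinsmeister (with the sign of the drift corrected) and locates all phase transitions. For real exponents and no drift, it completes the proof of the conjecture of Duplantier, Ho, Le and Zinsmeister.
\item[(2)] The order of the integral means up to constant factors. The power law carries a logarithmic correction with exponent $-\frac32$, $-\frac12$, $0$ or $1$, according to the position of $(p,q)$ in the phase diagram.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
Since Schramm \cite{Sch} introduced the processes SLE$_\kappa$, they have been among the few random fractals whose harmonic measure has a computable multifractal spectrum. For whole-plane SLE, the generic points of the curve compete with two special ones, the tip and the point at infinity. This competition produces phase transitions in the spectrum.

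Duplantier, Han, Nguyen and Zinsmeister \cite{DHNZ} extended the problem in two ways:
\begin{enumerate}
\item They added a \emph{drift} to the Brownian driving function, which makes the curve spiral.
\item They allowed \emph{complex} exponents, which weight the rotation of the conformal map as well as its stretching.
\end{enumerate}
They predicted the spectrum due to the point at infinity by non-rigorous Liouville quantum gravity and Coulomb gas arguments. They also computed the spectrum rigorously on a complex parabola in the space $\CC^2$ of exponents. Here we compute it on all of $\CC^2$, and we determine the integral means themselves up to constant factors.

Section \ref{sec:result} states the result and describes the phase diagram. In Section \ref{sec:pde} we rewrite the PDE for the moments as a perturbed heat equation. Section \ref{sec:super} treats the phases governed by the tip, the bulk and the point at infinity, and Section \ref{sec:lin} treats the linear phase and its boundary. Section \ref{sec:check} compares the result with the integrable case. The rest of this section gives the definitions.

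\subsection{Interior whole-plane SLE with drift}
Let $\kappa>0$, $a\in\R$, let $B_t$ be standard Brownian motion, and put
\begin{equation}\label{driving}
\lambda(t):=e^{i(\sqrt\kappa B_t+at)},\qquad t\ge0.
\end{equation}
By Loewner's theory \cite[Chapter 6]{Pom}, there is a unique family of univalent maps $f_t:\D\to\CC$ with $f_t(0)=0$, $f_t'(0)=e^t$ and
\[
\partial_tf_t(z)=zf_t'(z)\frac{\lambda(t)+z}{\lambda(t)-z}.
\]
The drifted whole-plane SLE map is $f:=f_0$.

\subsection{Complex generalized integral means spectrum}
For $p,q\in\CC$, set
\[
G(z):=\E\left[|f'(z)^p|\left|\left(\frac z{f(z)}\right)^q\right|\right],\qquad I(r):=\int_0^{2\pi}G(re^{i\theta})\,d\theta,
\]
using the branches of $\log f'(z)$ and $\log(f(z)/z)$ that vanish at $0$. The class of normalized univalent maps is compact, so these logarithms and their derivatives have deterministic bounds on compact subsets of $\D$. Hence $G$ is smooth and positive. The average \emph{complex generalized integral means spectrum} \cite{DHLZ,DHNZ} is
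\[
\beta(p,q;\kappa,a):=\limsup_{r\to1^-}\frac{\log I(r)}{\log\frac1{1-r}}.
\]
The case $q=0$ is the standard spectrum of $f$, and $q=2p$ gives that of the exterior map $1/f(1/z)$.

The bulk spectrum of SLE was predicted by Duplantier \cite{Dup}, its complex version by Duplantier and Binder \cite{DB}, and the tip spectrum by Hastings \cite{Has}. The rigorous study of the average spectrum began with Beliaev and Smirnov \cite{BS}, whose analysis of the exterior map was completed in \cite{BDZ}. The interior map was studied in \cite{DNNZ,LY}. The almost sure bulk spectrum is a different quantity, computed for real $p$ in \cite{GMS}. We consider neither almost sure spectra nor driving processes with jumps.

Throughout, $X\lesssim Y$ means that $X\le CY$ whenever $r=|z|$ is close enough to $1$, with $C>0$ independent of $z$. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$, and $t_+:=\max(t,0)$.

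\section{The spectrum and its logarithmic corrections}\label{sec:result}
\subsection{Driftless and real case}
For $a=0$ and $(p,q)\in\R^2$, Duplantier, Ho, Le and Zinsmeister \cite{DHLZ} proposed a partition of the plane into four phases, with spectra $\btip$, $\beta_0$, $\blin$ and
\[
\beta_1=3p-2q-\tfrac12-\tfrac12\sqrt{1+2\kappa(p-q)}.
\]
They proved this in the first three phases and in part of the fourth, and obtained $\beta\le\beta_1$ in the remainder. Ho \cite{Ho} extended the equality to the part of the fourth phase inside the so-called red parabola. On the line $q=0$, this reaches up to $p=(2+\kappa)(6+\kappa)/8\kappa$. To our knowledge, equality outside these domains was known only in integrable cases, such as those of \cite{LY,DHNZ}.

\subsection{Complex case with drift}
Set $k:=\kappa/4$ and $c:=\frac12+\frac2\kappa$. Taking square roots with non-negative real part, define
\begin{align}
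\Delta_0&:=\frac1\kappa\sqrt{(4+\kappa)^2-8\kappa p},& u&:=\Re\Delta_0-c,\label{defu}\\
\Delta_1&:=\frac2\kappa\sqrt{(1-ia)^2+2\kappa(p-q)},& v&:=\Re\Delta_1-\frac12,\label{defv}
\end{align}
and
\[
\blin:=\Re p-kc^2=\Re p-\frac{(4+\kappa)^2}{16\kappa}.
\]
Note that $u$ is a continuous function of $p$, and $v$ is a continuous function of $p-q$.

\begin{theo}\label{main}
For all $\kappa>0$, $a\in\R$ and $(p,q)\in\CC^2$,
\[
I(r)\asymp(1-r)^{-\beta}\left(\log\frac1{1-r}\right)^{\ell},\qquad r\to1^-,
\]
where
\begin{equation}\label{beta}
\beta=\beta(p,q;\kappa,a)=\blin+\max\left\{ku_+^2+(u-c-1)_+,\ kv_+^2\right\}
\end{equation}
and
\begin{equation}\label{ell}
\ell=\begin{cases}
-3/2&\text{if }u<0\text{ and }v<0,\\
-1/2&\text{if }u<0=v\text{ or }v<0=u,\\
1&\text{if }0<u=v\le c+1\text{ or }v\le u=c+1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{theo}

\subsection{Phase diagram}
Formula \eqref{beta} takes four forms:
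\[
\begin{array}{lll}
\text{I.}&\btip:=\blin+ku^2+u-c-1&\text{if }u\ge c+1,\ kv_+^2\le ku^2+u-c-1;\\[1mm]
\text{II.}&\beta_0:=\blin+ku^2&\text{if }0\le u\le c+1,\ v\le u;\\[1mm]
\text{III.}&\blin&\text{if }u\le0,\ v\le0;\\[1mm]
\text{IV.}&\beta_1:=\blin+kv^2&\text{elsewhere.}
\end{array}
\]
Here $\beta_0$ is the complex bulk spectrum of Duplantier and Binder. To recognize $\beta_1$, define $\tau$ by $\sqrt{1+2\kappa\tau}=\frac\kappa2\Re\Delta_1$. Then
\begin{align*}
\beta_1&=\Re p+2\tau-\tfrac12-\tfrac12\sqrt{1+2\kappa\tau},\\
1+2\kappa\tau&=\tfrac12\left\{\Re\left[(1-ia)^2+2\kappa(p-q)\right]+\left|(1-ia)^2+2\kappa(p-q)\right|\right\}.
\end{align*}
This is the expression predicted in \cite[Claims 2.1 and 2.2]{DHNZ}, except for one sign.

\begin{rkk}\emph{Sign of the drift.}
Claim 2.2 of \cite{DHNZ} has $1+ia$ where we have $1-ia$. This makes no difference if $a=0$ or $p-q\in\R$. For the driving function \eqref{driving}, the sign is fixed by Lemma \ref{lem:pde}. It agrees with the rigorous Theorems 1.2 and 3.1 of \cite{DHNZ}. In particular, as $\kappa\to0$, $\beta_1$ tends to the exponent $2\Re\frac{p-q}{1-ia}+\Re p-1$ of the logarithmic spiral.
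\end{rkk}

For $a=0$ and real $p,q$, the equations $u=c+1$, $u=0$ and $v=0$ read
\[
p=-1-\frac{3\kappa}8,\qquad p=\frac{3(4+\kappa)^2}{32\kappa},\qquad q-p=\frac{16-\kappa^2}{32\kappa}.
\]
The boundaries II--IV and I--IV are the arcs of the green parabola and the blue quartic of \cite{DHLZ}. We therefore have the following.

\begin{cor}
The phase diagram proposed in \cite{DHLZ} holds in the whole real plane. In particular, let $p^*>0$ be the solution of $u=v$ for $q=a=0$. The standard average spectrum of interior whole-plane SLE$_\kappa$ equals $3p-\frac12-\frac12\sqrt{1+2\kappa p}$ for every $p\ge p^*$.
\end{cor}

Since the drift enters \eqref{beta} only through $\tau$, Theorem \ref{main} also justifies the non-linear map used in \cite[Consequence 2.1]{DHNZ} to draw the real phase diagrams for $a\ne0$.

\subsection{The method}
We apply the maximum principle to the PDE obeyed by $G$, a strategy due to Beliaev and Smirnov \cite{BS}. Power-law trial functions go back to \cite{RS}, and their complex form is taken from \cite{DHNZ}. Sums of a trial function for the tip and one for infinity appear in \cite{BDZ,DHLZ}.

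We do not use the hypergeometric boundary solutions of \cite{BS,BDZ,DHLZ}. Instead, we pass to logarithmic coordinates, in which the PDE is close to the heat equation $H_s=kH_{xx}$ on the growing interval $0<x<s$. The two ends act like the Robin conditions $H_x=-vH$ at $x=0$ and $H_x=uH$ at $x=s$. This model suggests all our sub- and supersolutions, which we then verify on the true equation. The exponent $-\frac32$ comes from the Dirichlet heat kernel of the half-line, as in the barrier proof of Bramson's correction in \cite{HNRR}.

\section{The PDE in logarithmic coordinates}\label{sec:pde}
\subsection{Derivation of the PDE}
The equation is that of \cite{DHLZ,DHNZ}. We derive it again in order to fix the sign of the drift. Write $z=re^{i\theta}$, $\zeta:=z/(1-z)$ and $w:=(1+z)/(1-z)=1+2\zeta$.

\begin{lemma}\label{lem:pde}
We have $\mathcal PG=0$, where
\[
\mathcal P:=\frac\kappa2\partial_\theta^2-(a+\Im w)\partial_\theta-(\Re w)\,r\partial_r+V,\qquad V:=-2\Re\left[p(\zeta+\zeta^2)+(p-q)\zeta\right].
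\]
\end{lemma}

\begin{proof}
Let $\tilde f_t$ solve $\partial_t\tilde f_t=-\tilde f_t\frac{\lambda(t)+\tilde f_t}{\lambda(t)-\tilde f_t}$ with $\tilde f_0(z)=z$, so that $f=f_t\circ\tilde f_t$. The process $z_t:=\tilde f_t(z)/\lambda(t)$ satisfies $|z_t|\le|z|$ and
\[
d\log z_t=-(w(z_t)+ia)\,dt-i\sqrt\kappa\,dB_t.
\]
The map $f^{(t)}(z):=e^{-t}f_t(\lambda(t)z)/\lambda(t)$ is the time $0$ map for the driving function $\lambda(t+\cdot)/\lambda(t)$. It therefore has the law of $f$ and is independent of $B|_{[0,t]}$. Moreover,
\[
f'(z)=e^t\tilde f_t'(z)\,(f^{(t)})'(z_t),\qquad\frac{f(z)}z=\frac{e^t\tilde f_t(z)}z\,\frac{f^{(t)}(z_t)}{z_t}.
\]
With $\zeta_t:=\zeta(z_t)$, the ODE gives $\partial_t\log(e^t\tilde f_t')=-4\zeta_t-2\zeta_t^2$ and $\partial_t\log(e^t\tilde f_t/z)=-2\zeta_t$. Hence
\[
G(z)=\E\left[\exp\left(\int_0^tV(z_{t'})\,dt'\right)G(z_t)\right].
\]
Apply It\^o's formula and differentiate at $t=0$.
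\end{proof}

\subsection{Action on trial functions}
From now on $r\ge\frac12$. Write $1-z=\rho e^{i\phi}$ with $|\phi|<\pi/2$, and set
\[
s:=\log\frac4{1-r^2},\qquad x:=\log\frac2\rho,\qquad y:=s-x.
\]
Then $x,y>0$. From $1-r^2=2\rho\cos\phi-\rho^2$, $\partial_\theta\log(1-z)=-i\zeta$ and $\rho\zeta=e^{-i\phi}-\rho$, we get
\begin{gather}
\cos\phi=e^{-x}+e^{-y},\qquad\rho\,\partial_\theta x=\sin\phi,\qquad\rho\,\partial_\theta\phi=e^{-x}-e^{-y},\label{geom}\\
\tfrac12\rho^2(\zeta+\zeta^2)=e^{-y-i\phi}-\tfrac12,\qquad\tfrac12\rho^2\zeta=2e^{-s}-e^{-x+i\phi}.\label{geom2}
\end{gather}
Define
\[
\Gamma:=e^{\blin s-cx},\qquad H:=G/\Gamma,\qquad\LL F:=\frac{\rho^2}{2r^2}\,\Gamma^{-1}\mathcal P(\Gamma F).
\]
Thus $H>0$ and $\LL H=0$. Since $\Re w=(1-r^2)/\rho^2$, in the coordinates $(s,\theta)$ we have
\begin{equation}\label{parab}
\LL=-\partial_s+k\rho^2r^{-2}\partial_\theta^2+b_1\partial_\theta+b_0,
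\end{equation}
with $b_0,b_1$ smooth and $b_1$ bounded. The quantity to be estimated is
\begin{equation}\label{Ihat}
\hat I:=e^{-\blin s}I(r)=\int_0^{2\pi}e^{-cx}H\,d\theta.
\end{equation}
The two ends $x=0$ and $y=0$ are described by the quadratic polynomials
\[
\sA(\xi):=k\left[\Delta_1^2-\left(\tfrac12+\tfrac{2ia}\kappa-\xi\right)^2\right],\qquad\sC(\xi):=k\left[\Delta_0^2-(c+\xi)^2\right].
\]
For a function $\Phi(s,x,\phi)$, subscripts denote partial derivatives with $s,x,\phi$ treated as independent variables. We put
\[
Q[\Phi]:=k\Phi_{xx}+k\Phi_x^2-\Phi_s.
\]

\begin{lemma}\label{lem:action}
Let $\Phi(s,x,\phi)$ be real, smooth and affine in $\phi$, and let $\xi:=\Phi_x+i\Phi_\phi$. Then
\begin{equation}\label{master}
\begin{split}
e^{-\Phi}\LL e^\Phi={}&Q[\Phi]+e^{-x}\Re\left(e^{i\phi}\sA(\xi)\right)+e^{-y}\Re\left(e^{-i\phi}\sC(\xi)\right)\\
&+O\left((e^{-x}+e^{-y})|\xi_x|+e^{-s}(1+|\xi|^2)\right).
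\end{split}
\end{equation}
The implied constant depends only on $\kappa$, $a$ and an upper bound for $|p|+|q|$.
\end{lemma}

\begin{proof}
First let $\Phi$ be affine in all three variables. Then $\Gamma e^\Phi$ is a constant multiple of $\psi:=|(1-z)^\alpha|^2(1-r^2)^{-b}$, where $2\alpha:=c-\xi$ and $b:=\blin+\Phi_s$. In terms of $\alpha$,
\begin{equation}\label{AC}
\tfrac12\sA(\xi)=-\tfrac\kappa2\alpha^2+(1-ia)\alpha+p-q,\qquad\tfrac12\sC(\xi)=-\tfrac\kappa2\alpha^2+\left(2+\tfrac\kappa2\right)\alpha-p.
\end{equation}
Using $\partial_\theta^2\log(1-z)=\zeta+\zeta^2$, we find
\begin{align*}
\frac{\mathcal P\psi}\psi&=\kappa\Re\left[\alpha(\zeta+\zeta^2)-\alpha^2\zeta^2\right]+2\Re\left[\alpha(w+ia)\zeta\right]+(\kappa|\alpha|^2-2b)|\zeta|^2+V\\
&=\Re\left[(\zeta+\zeta^2)\,\sC(\xi)-\zeta\,\sA(\xi)\right]+(\kappa|\alpha|^2-2b)\frac{r^2}{\rho^2}.
\end{align*}
Multiply by $\rho^2/2r^2$ and use \eqref{geom2}, $r^{-2}=1+O(e^{-s})$, and the identity
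\begin{equation}\label{ident}
\tfrac\kappa2|\alpha|^2-\tfrac12\Re\sC(\xi)=\blin+k(\Re\xi)^2.
\end{equation}
This gives \eqref{master} in the affine case.

In general, compare $\Phi$ with its first order Taylor polynomial in $(s,x,\phi)$ at the point considered. By \eqref{parab} and \eqref{geom}, the two values of $e^{-\Phi}\LL e^\Phi$ at that point differ by
\[
kr^{-2}\left[\Phi_{xx}\sin^2\phi+2\Phi_{x\phi}(e^{-x}-e^{-y})\sin\phi\right]=k\Phi_{xx}+O\left((e^{-x}+e^{-y})|\xi_x|\right).\qedhere
\]
\end{proof}

The imaginary part of $\xi$ can be chosen so as to make either boundary polynomial real. For $\Delta\in\CC$ and $t>0$,
\[
\Delta^2-\left(t+i\,\frac{\Re\Delta\,\Im\Delta}t\right)^2=(\Re\Delta-t)(\Re\Delta+t)\left(1+\frac{(\Im\Delta)^2}{t^2}\right).
\]
Accordingly, define
\[
\sigma_0(m):=\frac{\Re\Delta_0\,\Im\Delta_0}{c+m}\quad(m>-c),\qquad\sigma_1(m):=\frac{2a}\kappa-\frac{\Re\Delta_1\,\Im\Delta_1}{\frac12-m}\quad(m<\tfrac12).
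\]
There are then real numbers $\pi_0(m)>0$ and $\pi_1(m)\ge k(\frac12-m)$ such that
\begin{equation}\label{signs}
\sC(m+i\sigma_0(m))=(u-m)\,\pi_0(m),\qquad\sA(m+i\sigma_1(m))=(v+m)\,\pi_1(m).
\end{equation}

\subsection{Comparison principle}
\begin{lemma}\label{lem:comp}
Let $F>0$ be a $C^2$ function on an annulus $\{s\ge s_0\}$, and let $C>0$.
\begin{itemize}
\item[(i)] If $\LL F\le Cs^{-2}F$, then $H\lesssim F$. If $\LL F\ge-Cs^{-2}F$, then $F\lesssim H$.
\item[(ii)] Let $W$ be a $C^2$ function, or the maximum of two such functions. Suppose that $\LL F\le Cs^{-2}F$ and $\LL W\ge-Cs^{-2}F$ wherever $W>0$. Then $W-\varepsilon F\lesssim H$ for every $\varepsilon>0$.
\end{itemize}
If $W$ is a maximum, the inequality for $\LL W$ is required at each point for one function attaining the maximum there.
\end{lemma}

\begin{proof}
Suppose that $W_2>0$, and that $\LL W_1\ge0\ge\LL W_2$ wherever $W_1>0$. Choose $\Lambda_0>0$ with $W_1\le\Lambda_0W_2$ on the circle $s=s_0$. We claim that this inequality persists for $s\ge s_0$.

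Otherwise, for some $\delta>0$ and $s_1$, the function $e^{-\delta(s-s_0)}W_1/W_2$ has a maximum $\Lambda>\Lambda_0$ on $\{s_0\le s\le s_1\}$, attained at a point with $s>s_0$. If $W_1$ is a maximum of two functions, replace it by the one specified at that point. There, $D:=W_1-\Lambda e^{\delta(s-s_0)}W_2$ satisfies $D=\partial_\theta D=0$, $\partial_\theta^2D\le0$ and $\partial_sD\ge0$. So $\LL D\le0$ by \eqref{parab}. But the hypotheses give $\LL D\ge\delta\Lambda e^{\delta(s-s_0)}W_2>0$, which proves the claim.

For (i), take $(W_1,W_2)=(H,e^{-C/s}F)$ or $(e^{C/s}F,H)$. For (ii), increase $s_0$ so that $j(s):=2C(1/s_0-1/s)\le\min(1,\varepsilon)$, and take $(W_1,W_2)=(W-jF,H)$. Where $W_1>0$ we have $W>0$, and so $\LL W_1\ge(-1-j+2)Cs^{-2}F\ge0$.
\end{proof}

\section{The tip, the bulk and the point at infinity}\label{sec:super}
In this section we prove Theorem \ref{main} when $\max(u,v)>0$. Since $\rho\asymp1-r+|\theta|$ for $|\theta|\le\pi$, we have, for $\mu>0$ and any fixed $x_1\ge0$,
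\begin{equation}\label{Emu}
\int_{\{x\ge x_1\}}e^{k\mu^2s+(\mu-c)x}\,d\theta\asymp E_\mu:=e^{[k\mu^2+(\mu-c-1)_+]s}\,s^{\one\{\mu=c+1\}}.
\end{equation}
Formulas \eqref{beta} and \eqref{ell} follow by selecting the dominant term in the next statement.

\begin{prop}\label{prop:super}
If $\max(u,v)>0$, then
\[
\hat I\asymp\one\{u>0\}\,E_u+\one\{v>0\}\,e^{kv^2s}s^{\one\{u=v\}}.
\]
\end{prop}

\subsection{Two trial functions}
For positive numbers $\mu\ge u$ and $\nu\ge v$, let
\[
T:=\exp\left(k\mu^2s+\mu x+\sigma_0(\mu)\phi\right),\qquad S:=\exp\left(k\nu^2s-\nu x+\sigma_1(-\nu)\phi\right).
\]
By \eqref{master}, \eqref{signs} and $\cos\phi>0$,
\begin{align}
\LL T&\le Ce^{-x}T,&\text{and}\quad|\LL T|&\le Ce^{-x}T\quad\text{if }\mu=u,\label{LT}\\
\LL S&\le Ce^{-y}S,&\text{and}\quad|\LL S|&\le Ce^{-y}S\quad\text{if }\nu=v.\label{LS}
\end{align}
Let $\delta:=\frac12\min(1,\mu)$ and $\eta_0:=k\mu^2-k(\mu-\delta)^2>0$. Since $e^{-\delta x-y}\le e^{-\delta s}$, \eqref{master} also gives
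\begin{equation}\label{LT2}
\left|\LL(e^{-\delta x}T)+\eta_0e^{-\delta x}T\right|\le C(e^{-x}+e^{-\delta s})T.
\end{equation}
Fix $x_0>0$ such that the terms $Ce^{-x}$ in \eqref{LT} and \eqref{LT2} are at most $\frac14\eta_0e^{-\delta x}$ for $x\ge x_0$. Set
\[
T^+:=(1+e^{-\delta x})T,\qquad T^-:=(1-e^{\delta(x_0-x)})T.
\]
Then, with a new constant $C$,
\begin{align}
\LL T^+&\le C\left(\one\{x\le x_0\}+e^{-\delta s}\right)T,\label{Tplus}\\
\LL T^-&\ge\left(\tfrac12\eta_0e^{-\delta x}-Ce^{-\delta s}\right)T\qquad\text{on }\{x\ge x_0\},\text{ if }\mu=u.\label{Tminus}
\end{align}

\subsection{Upper bound}
Assume in addition that
\begin{equation}\label{munu}
k(\nu^2-\mu^2)<\mu+\nu,
\end{equation}
and consider
\begin{equation}\label{F}
F:=T^++KJ(s)S,\qquad J(s):=\int_0^se^{k(\mu^2-\nu^2)t}\,dt.
\end{equation}
We have $\LL(JS)\le-J'S+Ce^{-y}JS$, and $J'S\asymp T$ on $\{x\le x_0\}$. So for $K$ large, \eqref{Tplus} gives
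\[
\LL F\le Ce^{-\delta s}T+CKe^{-y}JS.
\]
Let $\delta'>0$ be small. Where $y\ge\delta's$, the last term is at most $Ce^{-\delta's}F$. Where $y\le\delta's$,
\[
JS/T\lesssim s\exp\left\{\left[k(\nu^2-\mu^2)_+-(1-\delta')(\mu+\nu)\right]s\right\},
\]
which is exponentially small by \eqref{munu}. Thus $\LL F\le Cs^{-2}F$ for large $s$, and $H\lesssim F$ by Lemma \ref{lem:comp}(i). Integration yields
\[
\hat I\lesssim E_\mu+e^{k\max(\mu,\nu)^2s}s^{\one\{\mu=\nu\}}.
\]
It remains to choose $\mu$ and $\nu$.

\smallskip\noindent$\bullet$ \emph{The case $v\le u$.} Take $\mu=u$. Take $\nu=v$ if $v>0$, and $\nu=u/2$ otherwise. Then \eqref{munu} holds because $\nu\le\mu$.

\smallskip\noindent$\bullet$ \emph{The case $v>u$.} Let $\mu_0\in(0,v)$ solve $k\mu_0^2+\mu_0=kv^2$. Take $\nu=v$ and $\mu=\max(u,\mu_0)<v$. Then \eqref{munu} holds because $k(\nu^2-\mu^2)\le\mu$. If $\mu=\mu_0$, then $E_\mu\lesssim e^{kv^2s}$.

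\smallskip
In both cases we obtain the upper bound in Proposition \ref{prop:super}.

\subsection{Lower bounds}
We bound each term separately.

\smallskip\noindent$\bullet$ \emph{The tip and the bulk: $u>0$.} Take $\mu=u$. By \eqref{Tplus} and \eqref{Tminus}, Lemma \ref{lem:comp}(ii) applies to $W=T^-$ and $F=T^+$. Hence $T^--\frac18T^+\lesssim H$. The left side is at least $T/4$ for $x\ge x_1:=x_0+\delta^{-1}\log2$. By \eqref{Emu}, $\hat I\gtrsim E_u$.

\smallskip\noindent$\bullet$ \emph{The point at infinity: $v>0$.} Take $\nu=v$, and put
\[
\delta_1:=\tfrac12\min(1,v),\qquad\eta_1:=\min\left\{\tfrac12\delta_1,\ kv^2-k(v-\delta_1)^2\right\},\qquad W:=(1-e^{\delta_1x-\eta_1s})S.
\]
Where $W>0$ we have $x<s/2$, so $|\LL S|\le Ce^{-s/2}S$. Moreover,
\[
Q[\delta_1x-\eta_1s+\log S]=k(v-\delta_1)^2-kv^2+\eta_1\le0.
\]
So on the same set, \eqref{master} gives
\[
\LL(e^{\delta_1x-\eta_1s}S)\le C(e^{-x}+e^{-y})e^{\delta_1x-\eta_1s}S\le C(e^{-\eta_1s}+e^{-s/2})S.
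\]
Lemma \ref{lem:comp}(ii), with $F=S$ and $\varepsilon=\frac12$, shows that $H\gtrsim e^{kv^2s}$ on $\{x\le1\}$. This set contains the half circle $\Re z\le0$, so $\hat I\gtrsim e^{kv^2s}$.

\smallskip\noindent$\bullet$ \emph{The resonant case: $u=v>0$.} Take $\mu=\nu=u$, so that $S\lesssim e^{-\delta x}T$ and the function \eqref{F} is $F=T^++KsS$. For large $s$, the set $\{x\le x_0\}$ lies in a sector $\theta_0\le\theta\le2\pi-\theta_0$ with $\theta_0>0$. Let $\omega(\theta)$ be a smooth, non-negative, $2\pi$-periodic function equal to $e^{N\theta}$ on this sector. By \eqref{parab} and \eqref{LS},
\[
\frac{\LL((s+\omega)S)}S=\left(-1+k\rho^2r^{-2}\omega''+\tilde b\,\omega'\right)+O(se^{-y}),
\]
where $\tilde b:=b_1+2k\rho^2r^{-2}\partial_\theta\log S$ is bounded by \eqref{geom}. Fix $N$ so large that the bracket is non-negative on $\{x\le x_0\}$. It is bounded everywhere. Now let
\[
W:=\max(T^-,0)+\varepsilon_0(s+\omega)S.
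\]
If $\varepsilon_0>0$ is small, then on $\{x>x_0\}$ the contribution of the bracket is absorbed by the term $\frac12\eta_0e^{-\delta x}T$ in \eqref{Tminus}. Also $se^{-y}S\lesssim se^{-\delta s}T$. Hence $\LL W\ge-Cse^{-\delta s}F$ everywhere, for large $s$. On $\{x\le1\}$ we have $W\gtrsim sS\asymp F$. Lemma \ref{lem:comp}(ii) with small $\varepsilon$ then gives $H\gtrsim se^{kv^2s}$ on that set, so $\hat I\gtrsim se^{kv^2s}$.

\smallskip
This completes the proof of Proposition \ref{prop:super}.\qed

\section{The linear phase and its boundary}\label{sec:lin}
We now assume $u\le0$ and $v\le0$. We must show that $\hat I\asymp s^\ell$, with $\ell$ as in \eqref{ell}.

\subsection{Two solutions of the heat equation}
Let $g(s,x):=s^{-1/2}e^{-x^2/\kappa s}$, which solves $g_s=kg_{xx}$. For $0\le\mu\le1/(2\kappa)$, $s\ge1$ and $x>0$, define
\[
h^\pm(s,x):=\int_0^\infty e^{-\mu t}\left[g(s,x-t)\pm g(s,x+t)\right]dt,\qquad U^\pm:=\log h^\pm.
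\]
Both $h^\pm$ are positive and bounded.

\begin{lemma}\label{lem:heat}
The following hold, with $O$-constants depending only on $\kappa$.
\begin{itemize}
\item[(a)] $Q[U^\pm]=0$ and $2kU^\pm_x+x/s\ge0$.
\item[(b)] For $x\le2\sqrt s$,
\[
U^+_x=O(\tfrac xs),\quad U^+_{xx}=O(\tfrac1s),\quad U^-_x=\tfrac1x+O(\tfrac xs),\quad U^-_{xx}=-\tfrac1{x^2}+O(\tfrac1s).
\]
In this range, $h^+\asymp1$ and $h^-\asymp xs^{-1/2}$ if $\mu=0$, while $h^+\asymp s^{-1/2}$ and $h^-\asymp xs^{-3/2}$ for fixed $\mu>0$.
\item[(c)] For $1\le x\le2s$, both $U^\pm_x$ and $U^\pm_{xx}$ are $O(s^2)$.
\item[(d)] For $s/2\le x\le2s$ and large $s$, both $U^\pm_x+\mu$ and $U^\pm_{xx}$ are $O(e^{-s/16\kappa})$.
\end{itemize}
\end{lemma}

\begin{proof}
With $n(t):=e^{-\mu t-t^2/\kappa s}$, we have
\begin{equation}\label{cosh}
h^+=2g\int_0^\infty n(t)\cosh\frac{2xt}{\kappa s}\,dt,\qquad h^-=2g\int_0^\infty n(t)\sinh\frac{2xt}{\kappa s}\,dt.
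\end{equation}

(a) Both functions solve the heat equation, $h^\pm/g$ increases with $x$, and $2kg_x/g=-x/s$.

(b) For $j=0,1$, let $N_j:=s^{-1/2-j}\int_0^\infty t^jn(t)\,dt$. Then $N_j\asymp s^{-j/2}$ if $\mu=0$, and $N_j\asymp s^{-1/2-j}$ if $\mu>0$. Let $Y_j>0$ be a random variable with density proportional to $t^je^{-\mu\sqrt s\,t-t^2/\kappa}$. With $X:=x/\sqrt s$, \eqref{cosh} becomes
\[
h^+=2N_0e^{-X^2/\kappa}\,\E\cosh\frac{2XY_0}\kappa,\qquad h^-=\frac4\kappa xN_1e^{-X^2/\kappa}\,\E\frac{\sinh(2XY_1/\kappa)}{2XY_1/\kappa}.
\]
The two expectations are even in $X$ and at least $1$. They are bounded in $C^2[-2,2]$ uniformly in $\mu$ and $s$, because $Y_j$ is stochastically largest when $\mu=0$. This gives (b).

(c) Integration by parts gives $h^+_x=-\mu h^-$ and $h^-_x=2g-\mu h^+$. For $x\le2s$, the ranges $t\in[0,1]$ and $t\in[1,2]$ each contribute an amount comparable to $g$ to $h^+$ in \eqref{cosh}. So $g+|g_x|=O(h^+)$, and a fixed fraction of $h^+$ comes from $t\ge1$. For $t,x\ge1$ we have $1/\tanh(2xt/\kappa s)=O(s)$, whence $h^+=O(sh^-)$. It follows that $|h^\pm_x|+|h^\pm_{xx}|=O(sh^\pm)$.

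(d) Completing the Gaussian integral to the whole line gives
\[
h^\pm=\sqrt{\pi\kappa}\,e^{k\mu^2s-\mu x}-\int_0^\infty(e^{\mu t}\mp e^{-\mu t})\,g(s,x+t)\,dt.
\]
In the stated range, $g(s,x+t)\le g(s,x)e^{-t/\kappa}$. So the integral and its first two $x$-derivatives are $O(g)$. Finally, since $2k\mu\le\frac14$,
\[
g\,e^{\mu x-k\mu^2s}\le e^{-(x-2k\mu s)^2/\kappa s}\le e^{-s/16\kappa}.\qedhere
\]
\end{proof}

\subsection{Sub- and supersolutions}
Take $\mu:=\min\{-u,1/(2\kappa)\}$. For a large constant $M$, let
\[
h(s,x):=\begin{cases}h^+(s,x)&\text{if }v=0,\\h^-(s,x+M)&\text{if }v<0.\end{cases}
\]
By Lemma \ref{lem:heat}(b) for $x\le\sqrt s$, and the boundedness of $h$ for $x\ge\sqrt s$,
\begin{equation}\label{inth}
\int_0^{2\pi}e^{-cx}h\,d\theta\asymp s^\ell.
\end{equation}

\begin{prop}\label{prop:lin}
Given $\kappa$, $a$ and $R$, there is $M_0$ such that the following hold whenever $|p|+|q|\le R$, $u\le0$, $v\le0$ and $M\ge M_0$.
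\begin{itemize}
\item[(i)] If $v=0$ or $v\le-2/M$, then $H\lesssim h$.
\item[(ii)] If $u\ge-1/(2\kappa)$ and $v\ge-1/(2M)$, then $h\lesssim H$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\epsilon:=1$ in case (i) and $\epsilon:=-1$ in case (ii). Put
\[
(m,\eta):=\begin{cases}(-\epsilon M/s,\ 1/s)&\text{if }v=0,\\(1/M,\ 1/M^2)&\text{if }v<0,\end{cases}\qquad\sigma:=\sigma_1(m),\qquad\tilde\sigma:=\sigma_0(-\mu).
\]
We shall choose first a constant $K$ and then $M_0$. Throughout, $s$ is large in terms of both $K$ and $M$. The constants $C_1,C_2$ depend only on $\kappa,a,R$, while those in $O(s^{-2})$ may depend on all parameters.

We may assume $|m|\le\frac14$. Then $\sigma$ and $\tilde\sigma$ are bounded in terms of $\kappa,a,R$. The hypotheses give $\epsilon(v+m)\le-M\eta/2$ and $\epsilon(u+\mu)\le0$. So by \eqref{signs},
\begin{equation}\label{bdry}
\epsilon\,\sA(m+i\sigma)\le-\tfrac k8M\eta,\qquad\epsilon\,\sC(-\mu+i\tilde\sigma)\le0.
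\end{equation}

Fix a smooth non-decreasing function $\chi$ with $\chi(t)=t$ for $t\le\frac14$ and $\chi(t)=1$ for $t\ge\frac12$. With $U:=\log h$, define
\begin{gather*}
\Phi:=U+\sigma\phi+\chi(x/s)\,\Omega+Z,\\
\Omega:=(\tilde\sigma-\sigma)\phi-\epsilon M,\qquad Z:=-\epsilon K\eta e^{-x/2}.
\end{gather*}
We require $M_0\ge32$ and $M_0^2\ge8K$, and take $M_0$ large enough that $\epsilon\Omega\le0$. Since $\Phi-U$ is bounded, by Lemma \ref{lem:comp}(i) it suffices to prove
\begin{equation}\label{goal}
\epsilon\,e^{-\Phi}\LL e^\Phi\le O(s^{-2}).
\end{equation}

We have $Q[U]=0$, and the $s$-derivatives of $\sigma$ and $\eta$ are $O(s^{-2})$. Therefore
\[
Q[\Phi]=\frac{\chi'\Omega}s\left(2kU_x+\frac xs\right)+kZ\left(\frac14-U_x-\frac{\chi'\Omega}s+\frac Z4\right)+O(s^{-2}).
\]
By Lemma \ref{lem:heat}(a), $2kU_x+x/s\ge-M/s$. So $\epsilon$ times the first term is at most $O(s^{-2})$. For $x\le\sqrt s$, Lemma \ref{lem:heat}(b) gives $|U_x|\le1/M+o(1)$. As $|Z|\le\frac18$, the second bracket is then at least $\frac18$. For $x\ge\sqrt s$, the second term is $O(s^{-2})$ by Lemma \ref{lem:heat}(c). Hence
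\begin{equation}\label{Qbound}
\epsilon\,Q[\Phi]\le-\tfrac k8K\eta e^{-x/2}\,\one\{x\le\sqrt s\}+O(s^{-2}).
\end{equation}
We estimate the other terms of \eqref{master} in three regions.

\smallskip\noindent$\bullet$ \emph{The region $x\le\sqrt s$.} Here $\chi(x/s)=x/s$, so
\[
\xi=U_x+\frac\Omega s-\frac Z2+i\left(\sigma+\frac xs(\tilde\sigma-\sigma)\right),
\]
which is bounded in terms of $\kappa,a,R$. Lemma \ref{lem:heat}(b) gives
\[
|\xi-m-i\sigma|+|\xi_x|\le C_1\eta\left(1+x+Ke^{-x/2}\right).
\]
Indeed, if $v=0$, the part $-\epsilon M/s$ of $\Omega/s$ is exactly $m$. If $v<0$, we use $|\frac1{x+M}-\frac1M|\le\eta x$, and $M/s\le\eta$ for $s\ge M^3$.

The terms of \eqref{master} containing $e^{-y}$ or $e^{-s}$ are $O(s^{-2})$. By \eqref{bdry}, \eqref{Qbound} and $\cos\phi\ge e^{-x}$, the left side of \eqref{goal} is thus at most
\[
\eta\left[-\tfrac k8Ke^{-x/2}-\tfrac k8Me^{-2x}+C_2(1+x)e^{-x}+C_2Ke^{-3x/2}\right]+O(s^{-2}).
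\]
Choose $K$ such that $C_2(1+x)e^{-x}\le\frac k{16}Ke^{-x/2}$ for all $x\ge0$. Choose $x_2$ such that $C_2e^{-x_2}\le\frac k{16}$. The square bracket is then non-positive for $x\ge x_2$. It is also non-positive for $x\le x_2$ once $\frac k8M_0\ge C_2Ke^{x_2/2}$.

\smallskip\noindent$\bullet$ \emph{The region $\sqrt s\le x\le s/2$.} By Lemma \ref{lem:heat}(c), all terms of \eqref{master} other than $Q[\Phi]$ are $O(s^4e^{-\sqrt s})$.

\smallskip\noindent$\bullet$ \emph{The region $x\ge s/2$.} Here $\chi=1$. By Lemma \ref{lem:heat}(d), both $\xi+\mu-i\tilde\sigma$ and $\xi_x$ are exponentially small in $s$. Up to $O(s^{-2})$, the terms other than $Q[\Phi]$ reduce to $e^{-y}\cos\phi\;\sC(-\mu+i\tilde\sigma)$. This has the required sign by \eqref{bdry}.

\smallskip
So \eqref{goal} holds in all three regions.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Proposition \ref{prop:lin}(i), with $M$ large, and \eqref{inth} give $\hat I\lesssim s^\ell$ at every point $P=(p,q)$ with $u\le0$ and $v\le0$. Part (ii) gives the matching lower bound only when $u$ and $v$ are close to $0$. We extend it by convexity.

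Given $P$, define a point $P'$ through \eqref{defu} and \eqref{defv} as follows. If $u<0$, replace $\Delta_0$ by $c-\delta$; otherwise keep $p$. If $v<0$, replace $\Delta_1$ by $\frac12-\delta$; otherwise keep $p-q$. For $0<\delta<\frac12$ these points lie in a bounded set, so one value of $M_0$ serves for all of them. Fix $\delta$ so small that Proposition \ref{prop:lin}(ii) applies at $P'$ with $M=M_0$.

Let $P'':=P'+t(P'-P)$ with $t>0$. If $u=0$, the three points share the same $p$. If $v=0$, they share the same $p-q$. By continuity, for small $t$ the signs of $u$ and $v$, and hence the value of $\ell$, are the same at $P$, $P'$ and $P''$. Thus $\hat I(P')\gtrsim s^\ell$ and $\hat I(P'')\lesssim s^\ell$.

Both $\blin$ and the logarithm of $|f'(z)^p(z/f(z))^q|$ are real-affine in $(p,q)$, and $P'=(P''+tP)/(1+t)$. H\"older's inequality therefore gives
\[
\hat I(P')^{1+t}\le\hat I(P'')\,\hat I(P)^t.
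\]
Hence $\hat I(P)\gtrsim s^\ell$. Together with Proposition \ref{prop:super}, this proves Theorem \ref{main}.\qed

\section{Checks of the result}\label{sec:check}
\subsection{The complex red parabola}
By \eqref{AC}, the red parabola of \cite[Theorem 3.1]{DHNZ} is the set where $\sA$ and $\sC$ have a common root $\xi=c-2\alpha$. On it,
\[
G(z)=|(1-z)^\alpha|^2(1-r^2)^{-\kappa|\alpha|^2/2}.
\]
Put $m:=c-2\Re\alpha$. Then $\frac\kappa2|\alpha|^2=\blin+km^2$ by \eqref{ident}, and
\[
(u,v)=\begin{cases}
(m,\ m-1)&\text{if }\Re\alpha\le1/\kappa,\\
(m,\ -m)&\text{if }1/\kappa\le\Re\alpha\le c,\\
(-m-2c,\ -m)&\text{if }\Re\alpha\ge c.
\end{cases}
\]
In the last range $kv^2-ku^2=(2+\frac\kappa2)(u+c)$, so the point lies in phase IV. In all three ranges, Theorem \ref{main} gives
\[
\beta=\tfrac\kappa2|\alpha|^2+(-2\Re\alpha-1)_+,
\]
with $\ell=1$ if $\Re\alpha=-\frac12$ and $\ell=0$ otherwise. Direct integration of $G$ gives the same answer.

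The middle range is the overlap ribbon of \cite{DHNZ}, where the location of the phase transition line was left open. That line is $u=v=0$, that is, $\Re\alpha=\frac14+\frac1\kappa$.

\subsection{The area theorem}
For $\kappa=4$, $a=0$ and $(p,q)=(2,4)$, we have $u=-1$, $v=-\frac12$ and $\beta=1$. The area theorem for $1/f(1/z)$ implies $\int_{1/2}^1I(r)\,dr<\infty$. A pure power law is therefore impossible at this point, and any logarithmic exponent must be less than $-1$. Theorem \ref{main} gives $-\frac32$.

\end{document}
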